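\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inter}{int}

\title{Rep-tiles from posts and bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair, Cahn, Kjuchukova and Schwartz proved that a compact smooth $n$-manifold in $\R^n$ with connected boundary is topologically isotopic to a polycube $2^n$ copies of which tile a cube, and therefore to a rep-tile. We give a shorter and more elementary proof. The tile consists of a polycube model of the manifold and a tree of rectangular boxes, some of them notched. One construction, written in coordinates, covers all dimensions $n\geq 3$.
\end{abstract}

\maketitle

\section{Rep-tiles up to isotopy}

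\subsection{Main result.}
A compact set in $\R^n$ with non-empty interior is a \emph{rep-tile} if it can be cut into finitely many smaller pieces with disjoint interiors, all congruent to one another and similar to the whole. A \emph{polycube} is a finite union of $n$-cubes of a cubic lattice. By an \emph{isotopy} we mean an ambient isotopy of $\R^n$ through homeomorphisms. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorems 1.2 and 3.4]{BCKS}}]\label{thm:main}
Let $R\subset\R^n$ be a compact smooth $n$-manifold whose boundary is connected. Then $R$ is isotopic to a polycube $R^*$ such that $2^n$ congruent copies of $R^*$ tile a cube. In particular, $R$ is isotopic to a rep-tile.
\end{theorem}

\subsection{Earlier work.}
The study of rep-tiles goes back to Gardner and Golomb \cite{Gardner,Golomb}. Adams \cite{Adams95,Adams97} built congruent tiles with prescribed topology, and showed that any compact $3$-manifold in $\R^3$ with connected boundary is homeomorphic to a tile four copies of which fill a ball. Blair, Marley and Richards \cite{BMR} classified $3$-dimensional rep-tiles up to homeomorphism. Theorem~\ref{thm:main} gives the classification up to isotopy in every dimension.

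The proof in \cite{BCKS} places $R$ in a cube and divides its complement into $n$ balls, using a theorem of Kobayashi and Tsukui \cite{KT}. Two rounds of finger moves and a further isotopy arrange these balls in a prescribed pattern on the boundary of the cube. The manifold and the balls are then turned into polycubes simultaneously. Finally, each ball is rotated into a neighboring cube, with an additional rotation when $n$ is odd.

We keep two ideas from \cite{BCKS} and its predecessors \cite{Adams95,BMR}. The first is that a polycube which tiles a cube is a rep-tile. The second is \emph{cube swapping}: part of a fundamental domain may be traded for a rotated copy of that part. Joining disjoint balls along arcs is a standard device in the theory of ball coverings, and bridges have been used to make translational tiles connected by Greenfeld and Kolountzakis \cite{GK} and by Kim \cite{Kim}. To pass from a smooth manifold to a polycube we use a transverse flow, as do Boege, Hinojosa and Verjovsky \cite{BHV}.

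\subsection{What is different here.}
We begin with a \emph{disconnected} tile, an array of parallel columns that does not depend on $R$. Inserting a polycube model of $R$ and its rotated copies merely cuts these columns into shorter boxes, and it remains to join the boxes along a tree. Thus there is no ball-covering theorem, no boundary pattern, and no distinction between even and odd dimensions. Only $R$ itself has to be turned into a polycube. We prove that step in full; its details are omitted in \cite[Proposition 3.3]{BCKS}. For $n\geq3$, the only result we quote is the textbook Lemma~\ref{lem:ball}.

Section~\ref{sec:columns} describes the array of columns. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{An explicit disconnected tile}\label{sec:columns}

Throughout this section $n\geq 3$ and $m$ is a positive integer. We regard $x_n$ as the vertical coordinate and the others as horizontal. A \emph{box} is a product of compact intervals.

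\subsection{Columns.}
Let $Q=[-m,m]^n$. The coordinate hyperplanes cut $Q$ into $2^n$ cubes, which we call \emph{blocks}. Let $G$ be the group of those maps
\[
x\mapsto(\pm x_1,\pm x_2,\pm x_3,\dots,\pm x_n)
\quad\text{or}\quad
x\mapsto(\pm x_2,\pm x_1,\pm x_3,\dots,\pm x_n)
\]
that have determinant $1$. For each choice of signs $(s_1,\dots,s_n)$, exactly one of the two maps belongs to $G$. Hence $|G|=2^n$, and $G$ permutes the blocks simply transitively. We write $GY$ for $\bigcup_{g\in G}gY$, and call $Y$ a \emph{fundamental domain} if the sets $gY$ have disjoint interiors and $GY=Q$.

Set
\[
A=\bigcup_{k=-m}^{m-1}\left[k,k+\tfrac12\right],\qquad E=A^{n-1}\times[0,m].
\]
Then $E$ is a union of disjoint vertical columns in the upper half of $Q$. The element of $G$ with signs $(s_1,\dots,s_n)$ carries $E$ to $s_1A\times\dots\times s_{n-1}A\times s_n[0,m]$. Since $A$ and $-A$ tile $[-m,m]$, the set $E$ is a fundamental domain.

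\subsection{Swapping.}
We will use the cube swap of \cite[Section 2.3]{BCKS} once, in the following form.

\begin{lemma}\label{lem:swap}
Let $X\subset Q$ be a finite union of $n$-dimensional boxes with rational vertices, and suppose that the sets $gX$, $g\in G$, are pairwise disjoint. Then $X\cup\overline{E\setminus GX}$ is a polycube and a fundamental domain.
\end{lemma}

\begin{proof}
Choose $k$ so that $E$ and $X$ are unions of cubes of the lattice $\frac1k\Z^n$. The group $G$ permutes the cubes of this lattice in $Q$ freely, so a union of such cubes is a fundamental domain exactly when it contains one cube from each orbit. From an orbit in $GX$, our set contains just the unique cube in $X$. From any other orbit, it contains just the unique cube in $E$.
\end{proof}

\section{From manifold to rep-tile}\label{sec:proof}

We first collect three general facts. The first is the standard statement that an elementary shelling, or cellular move, does not change the isotopy class of a manifold.

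\begin{lemma}[{\cite[Chapters 3 and 4]{RS}}]\label{lem:ball}
Let $M\subset\R^n$ be a compact PL $n$-manifold and $B\subset\R^n$ a PL $n$-ball such that $D=B\cap\partial M$ is a PL $(n-1)$-ball in $\partial B$. If $B\cap M=D$, then $M\cup B$ is a PL manifold which is PL isotopic to $M$. If $B\subset M$, the same holds for $\overline{M\setminus B}$.
\end{lemma}

\begin{lemma}\label{lem:rep}
A polycube which tiles a cube is a rep-tile.
\end{lemma}

\begin{proof}
Copy the tiling, suitably scaled, into each lattice cube of the polycube.
\end{proof}

The third fact needs some care, because the usual voxel approximations of a smooth domain can fail to be manifolds at arbitrarily fine scales \cite{SLS}. We avoid the problem by using overlapping cubes.

\begin{proposition}\label{prop:cubify}
Every compact smooth $n$-manifold $R\subset\R^n$ is isotopic to a polycube which is a PL manifold.
\end{proposition}

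\begin{proof}
Using a collar of $\partial R$, choose a smooth function $f$, constant outside a compact set, such that $R=\{f\leq0\}$ and $C=\{|f|\leq1\}$ is compact and contains no critical point. Fix $\eta>0$ with $\eta\sqrt n<|\nabla f|$ on $C$. Fix $\varepsilon>0$ so that, between points at sup-distance at most $\varepsilon$, the function $f$ changes by less than $1$ and each $\partial_if$ by less than $\eta$. Define a polycube $P$ and a vector field $V$ by
\[
K_p=p+\left[-\tfrac{3\varepsilon}4,\tfrac{3\varepsilon}4\right]^n,\qquad
P=\bigcup_{p\in R\cap\varepsilon\Z^n}K_p,\qquad
V_i(x)=\partial_if(x)-\eta\sin\frac{2\pi x_i}{\varepsilon}.
\]
These choices give $\{f\leq-1\}\subset\inter P$ and $P\subset\{f<1\}$. They also give $V\cdot\nabla f>0$ on $C$. So the flow lines of $V$ identify $C$ with $\partial R\times[-1,1]$, with $f$ as the second coordinate.

Let $x\in\partial P$. Let $U$ be an open cube centered at $x$, of side at most $\varepsilon/4$, which meets no facet hyperplane of any $K_p$ except those through $x$. We claim:
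\begin{quote}
If $V_i(x)\geq0$, then decreasing the $i$th coordinate within $U$ keeps points of $P$ in $P$. If $V_i(x)\leq0$, the same is true of increasing it.
\end{quote}
Suppose $V_i(x)\geq 0$, and let a point of $U\cap K_p$, with $p\in R\cap\varepsilon\Z^n$, move in the direction $-e_i$. It can leave $K_p$ within $U$ only if $x_i=p_i-3\varepsilon/4$. In that case $\sin(2\pi x_i/\varepsilon)=1$, so $\partial_if(x)\geq\eta$. The segment from $p$ to $p'=p-\varepsilon e_i$ lies within sup-distance $\varepsilon$ of $x$, so $\partial_if>0$ along it. Hence $p'\in R$, and the moving point stays in $K_{p'}\subset P$. The second assertion is symmetric.

The cone $\Gamma=\{v: v_iV_i(x)\geq0\text{ for all }i\}$ has $V(x)$ in its interior. Applying the claim one coordinate at a time, we get $U\cap(y-\Gamma)\subset P$ for every $y\in U\cap P$. Consequently, for $y\in U\cap\partial P$,
\[
U\cap(y-\inter\Gamma)\subset\inter P
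\qquad\text{and}\qquad
U\cap(y+\inter\Gamma)\cap P=\emptyset .
\]
Thus, near $x$, the set $P$ is the region under the graph of a Lipschitz function on $V(x)^\perp$. This function is PL because $P$ is a polyhedron, so $P$ is a PL manifold. Moreover, the flow line through $x$ crosses $\partial P$ there from the inside to the outside.

Each flow line in $C$ starts inside $P$, ends outside $P$, and can cross $\partial P$ only outwards. It therefore meets $\partial P$ exactly once. Being compact, $\partial P$ is the graph of a continuous function $h\colon\partial R\to(-1,1)$. On each fiber $\{z\}\times[-1,1]$, slide $0$ to $h(z)$, fixing $\pm1$ and interpolating linearly. Extended by the identity outside $C$, this isotopy carries $R$ to $P$.
\end{proof}

Theorem~\ref{thm:main} will follow from the next statement, which involves only polycubes.

\begin{theorem}\label{thm:poly}
Let $n\geq3$, and let $P\subset\R^n$ be a non-empty polycube which is a PL manifold and has connected complement. Then $P$ is isotopic to a polycube $R^*$ which, for some $m$, is a fundamental domain for the action of $G$ on $Q$.
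\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm:poly}.}
We put $P$ in the lower half of $Q$, where $E$ has no columns. The rotated copies of $P$ in the upper half cut the columns into boxes, called posts. We join the posts to one another and to $P$ by thin bridges, in the pattern of a tree. To keep a fundamental domain, we must also remove the rotated copies of the bridges from the posts. Each bridge is placed so that its copies run along the sides of posts, where they cut harmless notches. The result is $P$ with a tree of balls attached.

\subsection{Posts.}
After a similarity, $P$ is a union of unit cubes of the lattice $\Z^n$. Translate it by an integer vector and choose $m$ so that
\[
P\subset[1,m-1]^{n-1}\times[-m+1,-1]
\]
and $P$ meets the hyperplane $x_n=-1$. Each block then contains exactly one of the sets $gP$, and contains it in its interior.

Call a unit lattice cube in the upper half of $Q$ \emph{free} if it is not contained in $GP$. For $u=v+[0,1]^n$, put $E_u=v+[0,\frac12]^{n-1}\times[0,1]$. Then $\overline{E\setminus GP}$ is the union of the $E_u$ over all free cubes $u$. Its components are boxes of the form
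\[
\left(k+\left[0,\tfrac12\right]^{n-1}\right)\times[a,b],\qquad k\in\Z^{n-1},\quad a,b\in\Z,
\]
which we call \emph{posts}. The post of a free cube $u$ is the one containing $E_u$. Two posts are \emph{adjacent} if they are the posts of free cubes $u$ and $u+e_i$ for some $i<n$.

\begin{lemma}\label{lem:connected}
The adjacency graph of the posts is connected.
\end{lemma}

\begin{proof}
Free cubes $u$ and $u+e_n$ have the same post. So it suffices to join any two free cubes by a chain of free cubes in which consecutive ones share a facet. The cubes in the upper half of $Q$ that touch the boundary of their block are all free, and they are joined to one another in this way.

Let $u$ be any free cube, and let $gP$ be the copy of $P$ in its block. Since $\R^n\setminus gP$ is open and connected, it contains a polygonal path from the interior of $u$ to the outside of the block. Perturb the path into general position with respect to the lattice. The cubes it visits before leaving the block form a chain of free cubes from $u$ to a cube touching the boundary of the block.
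\end{proof}

Fix a spanning tree $T$ of this graph.

\subsection{Wires and bridges.}\label{sec:bridges}
For each edge of $T$, choose free cubes $u=v+[0,1]^n$ and $u+e_i$, with $i<n$, whose posts are the ends of that edge. Choose also a rational number $t\in(0,\frac12)$, using different numbers for different edges. Let $j$ be the least index other than $i$; note that $j\leq2<n$. The \emph{wire} of the edge is the horizontal segment
\[
v_i+\tfrac12\leq x_i\leq v_i+1,\qquad x_j=v_j+\tfrac12,\qquad x_n=v_n+t,\qquad x_l=v_l+\tfrac14\ \ (l\neq i,j,n).
\]
We need one more wire to reach $P$. Choose $w\in\Z^{n-1}$ so that $P$ contains the cube $(w+[0,1]^{n-1})\times[-2,-1]$. The \emph{root wire} is the vertical segment
\[
\left\{\left(w_1,\,w_2+\tfrac14,\,\dots,\,w_{n-1}+\tfrac14\right)\right\}\times[-1,0].
\]
Every wire, and every image of a wire under $G$, has the following property.
\begin{enumerate}
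\item[$(*)$] Of the $n-1$ coordinates that are constant on the segment, exactly one has its value in $\frac12\Z$, and that coordinate is horizontal.
\end{enumerate}

\begin{lemma}\label{lem:wires}
The segments $g\sigma$, where $g\in G$ and $\sigma$ is a wire, are pairwise disjoint.
\end{lemma}

\begin{proof}
The group $G$ preserves $|x_n|$, which distinguishes the horizontal wires from one another. It also preserves the condition that $x_1$ or $x_2$ lies in $\frac12+\Z$. This condition holds everywhere on the horizontal wires and nowhere on the root wire. So different wires have disjoint orbits.

Now suppose that $x$ and $gx$ lie on the same wire. The coordinate that varies along the wire does not change sign, so the Euclidean norm is injective on the wire. Hence $gx=x$. If no coordinate of $x$ vanishes, then $x$ is interior to a block, and $g=1$. Otherwise, the formulas above show that exactly one coordinate vanishes and that $|x_1|\neq|x_2|$. Then $g$ cannot interchange the first two coordinates, so it is an even number of sign changes. It can change the sign only of the vanishing coordinate, so again $g=1$.
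\end{proof}

Thicken each wire to a box, its \emph{bridge}, by replacing each constant coordinate $c$ with the interval $[c-\delta,c+\delta]$. Here $\delta\in(0,\frac14)$ is rational and so small that $[c-\delta,c+\delta]$ misses $\frac12\Z$ whenever $c\notin\frac12\Z$. By Lemma~\ref{lem:wires}, we may also assume that the boxes $gN$, where $g\in G$ and $N$ is a bridge, are pairwise disjoint. The two facets of a bridge perpendicular to its wire are its \emph{ends}, and the other facets are its \emph{sides}. The same terms apply to the boxes $gN$ and to their $n$-dimensional sub-boxes.

The following facts can be read off from the coordinates.
\begin{enumerate}
\item[(a)] The bridge of an edge of $T$ lies in the interior of $u\cup(u+e_i)$, so it misses $GP$. It meets $E$ exactly in two $(n-1)$-dimensional boxes, namely half of each end. One lies in the post of $u$, and the other in the post of $u+e_i$.
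\item[(b)] The root bridge lies in the block of $P$, so it misses $gP$ for $g\neq1$. It meets $P$ in half or all of its lower end. It meets $E$ in half of its upper end, which lies in a single post $S_0$.
\end{enumerate}

\subsection{Construction of the tile.}
Let $X$ be the union of $P$ and all the bridges, and define
\[
R^*=X\cup\overline{E\setminus GX}.
\]
To prove Theorem~\ref{thm:poly}, we show that \textbf{(1)} $R^*$ is a polycube and a fundamental domain, and \textbf{(2)} $R^*$ is isotopic to $P$.

\medskip
\emph{Proof of (1).} The sets $gP$ are pairwise disjoint, and so are the boxes $gN$. By (a) and (b), $gN$ misses $g'P$ whenever $g\neq g'$. Hence the sets $gX$ are pairwise disjoint, and Lemma~\ref{lem:swap} applies.

\medskip
\emph{Proof of (2).} A \emph{notch} in a post $S$ is an $n$-dimensional box of the form $S\cap gN$, with $N$ a bridge. By (a) and (b), this forces $g\neq1$. So the notches are disjoint from one another and from all the bridges. Let $S'$ be the closure of what remains of $S$ when its notches are removed. Then $R^*$ is the union of $P$, the bridges, and the sets $S'$.

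We check that each $S'$ is a PL ball. All vertices of $S$ lie in $\frac12\Z^n$, and its horizontal edges have length $\frac12$. Let $B=S\cap gN$ be a notch. In the coordinate singled out by $(*)$, the interval of $B$ contains exactly one endpoint of the interval of $S$. In the other $n-2$ coordinates transverse to the wire, it contains neither endpoint. So $B\cap\partial S$ consists of exactly one side of $B$, together with none, one or both of its ends. This is the product of an arc and an $(n-2)$-dimensional box, hence an $(n-1)$-ball. Removing the notches one at a time, we see from Lemma~\ref{lem:ball} that $S'$ is a PL ball.

Because bridges miss the notches, every bridge meets $S'$ in the same set as it meets $S$. The balls $S'$ are disjoint from one another and from $P$, and the bridges are disjoint from one another. Thus (a) and (b) list all intersections among the pieces of $R^*$.

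Now assemble $R^*$. Start with $P$, add the root bridge, and then add $S_0'$. Proceed outwards from $S_0$ along $T$, adding for each edge first its bridge and then the notched post at its far end. Since $T$ is a tree, each new ball meets the preceding union in a single $(n-1)$-dimensional box, contained in the boundaries of both. By Lemma~\ref{lem:ball}, no step changes the isotopy class. This proves (2), and with it Theorem~\ref{thm:poly}. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}
For $n=1$ no manifold satisfies the hypothesis. For $n=2$, the Schoenflies theorem shows that $R$ is isotopic to a square, four copies of which tile a square.

Let $n\geq3$. Every component of $\R^n\setminus R$ meets an outer collar $\partial R\times(0,1]$, and this collar is connected. So $\R^n\setminus R$ is connected. By Proposition~\ref{prop:cubify}, $R$ is isotopic to a polycube $P$ which is a PL manifold. The isotopy is ambient, so $P$ also has connected complement. By Theorem~\ref{thm:poly}, $P$ is isotopic to a polycube $R^*$ whose $2^n$ images under $G$ tile the cube $Q$.

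In every case, the resulting polycube is a rep-tile by Lemma~\ref{lem:rep}. \qed

\end{document}
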